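\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ds}{\widetilde{d\sigma}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thma}{Theorem A (\cite{KLM,CH})}
\newtheorem*{thmb}{Theorem B (\cite{CH})}
\theoremstyle{remark}
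\newtheorem{rem}{Remark}

\title[Sharp bounds for lacunary Birch--Magyar maximal functions]{Sharp bounds for lacunary Birch--Magyar maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an integral form of degree $k$ in $n$ variables with Birch rank $B>(k-1)2^k$. We prove that every lacunary maximal function formed from the discrete averages over the hypersurfaces $Q=\la$ is bounded on $\ell^p(\Z^n)$ for $p>\frac{B-1}{B-2}$. We also construct a lacunary sequence for which the weak-type inequality fails whenever $p\le\frac{n-1}{n-2}$. For nonsingular forms this determines the exact range of $p$, and the same answer holds for spheres in every dimension $n\geq4$. The positive result improves theorems of Cook--Hughes, Kesler--Lacey--Mena and Anderson--Madrid. The negative result disproves conjectures of Cook--Hughes and of Hughes.

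The proof rests on a maximal inequality on $(\Z/W\Z)^n$ which is uniform in $W$. This in turn comes from a count of the solutions of multilinear congruences to prime power moduli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Write $S_\la f(y)$ for the mean of $f(y-x)$ over the points $x\in\Z^n$ with $|x|^2=\la$. Magyar, Stein and Wainger \cite{MSW} proved that, for $n\geq5$, the operator $f\mapsto\sup_{\la\in\N}|S_\la f|$ is bounded on $\ell^p(\Z^n)$ exactly when $p>\frac{n}{n-2}$. We study how much is gained by passing to
\[
S_{\LL,*}f=\sup_{\la\in\LL}|S_\la f|,
\]
where $\LL=(\la_l)_{l\geq1}$ is \emph{lacunary}, meaning that $\inf_l\la_{l+1}/\la_l>1$.

On $\R^n$ the lacunary spherical maximal function is bounded for every $p>1$, by work of Calder\'on \cite{Cal} and Coifman--Weiss \cite{CW}. On $\Z^n$ there are congruence obstructions. Zienkiewicz found lacunary sequences for which $S_{\LL,*}$ is unbounded near $\ell^1$, and his construction, in the form given in \cite{CH}, covers $p<\frac{n}{n-1}$. Positive results for special sequences were obtained by Hughes \cite{Hu19} and Cook \cite{Cook}. For arbitrary lacunary sequences there is the following theorem of Kesler, Lacey and Mena, also obtained by Cook and Hughes.

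\begin{thma}
If $n\geq5$ and $\LL$ is lacunary, then $S_{\LL,*}$ is bounded on $\ell^p(\Z^n)$ for $p>\frac{n-2}{n-3}$.
\end{thma}

Anderson and Madrid \cite{AM} obtained the range $p>\frac53$ when $n=4$ and no term of $\LL$ is divisible by $4$. More recent work concerns sparse domination, variational estimates and endpoint bounds for special sequences \cite{BCSS,BSS,LLLS}. To our knowledge the ranges just quoted have remained the best available for general lacunary sequences; see the account in \cite{Hu26}. The critical exponent was conjectured to be $\frac{n}{n-1}$ in \cite{CH,Hu26}. We show that it is $\frac{n-1}{n-2}$.

\subsection{The main results}

We work in the setting of Magyar \cite{Mag02}, as formulated in \cite{CH}. Let $Q$ be an integral form of degree $k\geq2$ in $n$ variables. Its \emph{Birch rank} $B=\mathcal B(Q)$ is the codimension of $\{z\in\C^n:\nabla Q(z)=0\}$, and $Q$ is \emph{nonsingular} if $B=n$. Given $\psi\in C_c^\infty(\R^n)$ with $0\le\psi\le1$, put
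\[
r(\la)=\sum_{Q(x)=\la}\psi(x/\la^{1/k}).
\]
The form is \emph{$\psi$-regular} if $B>(k-1)2^k$ and $\psi$ is positive at some real solution of $Q(x)=1$. By a \emph{set of regular values} we mean a set $\Gamma\subseteq\N$ which contains an infinite arithmetic progression and on which $r(\la)\gtrsim\la^{n/k-1}$. Every $\psi$-regular form has one \cite{Bi,Mag02}. For $\la\in\Gamma$ and $\LL\subseteq\Gamma$ define
\[
A_\la f(y)=\frac1{r(\la)}\sum_{Q(x)=\la}\psi(x/\la^{1/k})f(y-x),
\qquad
A_{\LL,*}f=\sup_{\la\in\LL}|A_\la f|.
\]
We also allow one case outside Birch's condition, the \emph{four-square case}. Here $Q(x)=|x|^2$, $B=n=4$, $\psi=1$ on the unit sphere, and $\Gamma=\N\setminus4\N$.

Let $\gamma(q)$ be the largest modulus of a normalized Weyl sum of $Q$ with denominator $q$, as in \eqref{eq:F} below. Let $\alpha_Q$ be the supremum of those $\alpha$ for which $\gamma(q)\lesssim q^{-\alpha}$. The main theorem of Cook and Hughes is as follows.

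\begin{thmb}
If $Q$ is $\psi$-regular, $n$ is sufficiently large and $\LL\subseteq\Gamma$ is lacunary, then $A_{\LL,*}$ is bounded on $\ell^p(\Z^n)$ for $p>\frac{2\alpha_Q-2}{2\alpha_Q-3}$.
\end{thmb}

Our first result gives a range which does not depend on the degree.

\begin{thm}\label{thm:upper}
Let $Q$ be $\psi$-regular with a set of regular values $\Gamma$, or assume the four-square case. For every lacunary sequence $\LL\subseteq\Gamma$, the operator $A_{\LL,*}$ is bounded on $\ell^p(\Z^n)$ for
\[
p>\frac{B-1}{B-2}.
\]
\end{thm}

In terms of the dual exponent, Theorem~B requires $p'<2\alpha_Q-2$ and Theorem~\ref{thm:upper} requires $p'<B-1$. One always has $2\alpha_Q\le B$ (Remark~\ref{rem:alpha}), so the new range is strictly larger for every form. The second result goes in the opposite direction.

\begin{thm}\label{thm:lower}
Let $Q$ and $\Gamma$ be as in Theorem~\ref{thm:upper}. There is a lacunary sequence $\LL\subseteq\Gamma$ such that $A_{\LL,*}$ is not of weak type $(p,p)$ for any $1\le p\le\frac{n-1}{n-2}$. The sequence can be chosen to grow as fast as we please and, for each prime $\p$, to meet only $O_\p(j)$ residue classes modulo $\p^j$.
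\end{thm}

\begin{cor}
Suppose in addition that $Q$ is nonsingular. Then $A_{\LL,*}$ is bounded on $\ell^p(\Z^n)$ for every lacunary $\LL\subseteq\Gamma$ if and only if $p>\frac{n-1}{n-2}$.
\end{cor}

Here is how the ranges compare in the standard examples.

\begin{itemize}
\item {\bf Spheres}: For $n\geq5$ the range $p'<n-2$ of Theorem~A becomes $p'<n-1$. For $n=4$ the range $p>\frac53$ becomes $p>\frac32$. Both new ranges are sharp.

\item {\bf $k$-Spheres}: For $Q=x_1^k+\dots+x_n^k$ one has $\alpha_Q=n/k$, so Theorem~B gives $p'<2n/k-2$. When $n>(k-1)2^k$ we obtain the sharp range $p'<n-1$.

\item {\bf General forms}: Birch's bound for $\alpha_Q$ turns Theorem~B into the range $p'<\frac{B}{(k-1)2^{k-2}}-2$. For a nonsingular cubic form in $17$ variables this formula reads $p'<\frac94$, while the sharp range is $p'<16$.
\end{itemize}

Since $\frac n{n-1}<\frac{n-1}{n-2}$, Theorem~\ref{thm:lower} disproves Conjecture~2 of \cite{CH}. It also disproves Conjecture~1 of \cite{Hu26}. That conjecture predicts boundedness for all $p>1$ when $\LL$ is lacunary and has $\p$-adic Minkowski dimension zero for every $\p$, and our sequence has both properties.

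The exponent has a simple heuristic explanation. Zienkiewicz's example uses a single prime $\p$. The lattice $\p\Z^n$ has density $\p^{-n}$, and its maximal function has size $\p^{1-n}$ at most points. Now take the union of the lattices $q\Z^n$ with $q$ of size $N$. It has density about $N^{1-n}$. A single $\la$ can be adapted to all these lattices at once, so the maximal function has size about $N^{2-n}$. This suggests the condition $p(n-2)\geq n-1$.

Two questions are left open. For singular forms there is a gap between Theorems~\ref{thm:upper} and~\ref{thm:lower}. For nonsingular forms we do not decide whether a restricted weak-type inequality holds at the endpoint.

\subsection{Notation}

\begin{itemize}
\item Implied constants may depend on $Q$, $\psi$, $\Gamma$, on exponents such as $p,\beta,\eps$, and in the upper bounds on $\LL$. The letter $\delta$ denotes a positive constant which may change from line to line.
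\item $\p$ is a prime and $\Z_\p$ is the ring of $\p$-adic integers. We write $Z_q=\Z/q\Z$ and $U_q$ for its group of units, with $U_1=\{0\}$.
\item On $Z_q^n$ and $\Z_\p^n$, the mean $\E$, convolution and $L^p$ norms refer to Haar probability measure.
\item $e(t)=e^{2\pi it}$. On $\Z^n$ we set $\widehat f(\xi)=\sum_xf(x)e(x\cdot\xi)$. The Fourier transform on $\R^n$, with the same sign, is $\widetilde f$.
\item $\Theta=(\Q/\Z)^n\subset\T^n$. The order of $\theta\in\Theta$ is $\ord\theta$, and $\Theta_q=\{\theta:q\theta=0\}$. We write $\theta=\sum_\p\theta_\p$, where $\ord\theta_\p$ is a power of $\p$.
\item $R$ always stands for $\la^{1/k}$, and $s_k=(k-1)2^{k-1}$.
\end{itemize}

\section{Reduction to a maximal function on residue classes}\label{sec:reduction}

The proof of Theorem~\ref{thm:upper} has three steps.
\begin{enumerate}
\item Approximate $A_\la$ by a positive operator whose kernel is a smoothed surface measure times a weight of period $W$.
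\item Bound the maximal function of these operators on $\ell^p$, uniformly in $W$.
\item Show that the error is $O(N^{(3-B)/2+\eps})$ on $\ell^2$ for a modulus $W$ of size $e^{O(N)}$.
\end{enumerate}
Only $O(N)$ terms of $\LL$ are too small for such a modulus, and they are estimated trivially on $\ell^1$. Positive approximants with a highly divisible period go back to Bourgain \cite{Bo}, and were used for special sequences of spheres in \cite{Cook,KLM}. Counting the small terms of $\LL$ is a device from \cite{Hu19,KLM,CH}. For the $\p$-adic description of major arcs, compare \cite{KMT}. What is new here is the strength of the estimates in steps (2) and (3).

For $a\in U_q$ and $\theta\in\Theta_q$ set
\begin{equation}\label{eq:F}
F_q(a,\theta)=\E_{x\in Z_q^n}\,e(aQ(x)/q+x\cdot\theta),
\qquad
\gamma(q)=\max_{a,\theta}|F_q(a,\theta)|,
\end{equation}
and
\[
K_\la(q,\theta)=\sum_{a\in U_q}e(-a\la/q)F_q(a,\theta).
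\]
Put $K_\la(q,\theta)=0$ for $\theta\notin\Theta_q$. By the Chinese remainder theorem $\gamma$ is multiplicative, and
\begin{equation}\label{eq:mult}
K_\la(q,\theta)=\prod_\p K_\la(\p^{j_\p},\theta_\p)\qquad\text{for }q=\prod_\p\p^{j_\p}.
\end{equation}
The following bound is proved in Section~\ref{sec:sums}.

\begin{lemma}\label{lem:weyl}
There is $c\in(0,1]$ such that $\p^j\gamma(\p^j)\lesssim\p^{1-B/2-c(j-1)}$ for all primes $\p$ and all $j\geq1$.
\end{lemma}

On $\Z_\p^n$ consider the positive measures
\begin{equation}\label{eq:nu}
\p^J\1_{Q(x)\equiv\la\ (\p^J)}\,dx=\sum_{j=0}^J\sum_{a\in U_{\p^j}}e\big(a(Q(x)-\la)/\p^j\big)\,dx.
\end{equation}
By Lemma~\ref{lem:weyl} their Fourier coefficients converge as $J\to\infty$. So they converge weakly to a positive measure $\nu_{\la,\p}$ with $\widehat{\nu_{\la,\p}}(\theta_\p)=\sum_{j\geq0}K_\la(\p^j,\theta_\p)$. Its total mass is the local density
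\begin{equation}\label{eq:chi}
\chi_\p(\la)=\sum_{j\geq0}K_\la(\p^j,0)=1+O(\p^{1-B/2}).
\end{equation}
When all these densities are positive we form the probability measures $\mu_{\la,\p}=\nu_{\la,\p}/\chi_\p(\la)$ and their product $\mu_\la$. Thus $\widehat{\mu_\la}(\theta)=\prod_\p\widehat{\mu_{\la,\p}}(\theta_\p)$ for $\theta\in\Theta$.

Let $d\sigma$ be the probability measure on $\{x\in\R^n:Q(x)=1\}$ whose density with respect to surface measure is proportional to $\psi/|\nabla Q|$. It satisfies
\begin{equation}\label{eq:decay}
|\ds(\xi)|\lesssim(1+|\xi|)^{-\delta};
\end{equation}
see \cite[Lemma~6]{Mag02} and \cite[Section~5]{CH}. Fix a Schwartz function $\varphi\geq0$ of integral one such that $\widetilde\varphi$ is supported in $[-\frac1{100},\frac1{100}]^n$, and put
\begin{equation}\label{eq:phi}
\phi_\la(x)=\int R^{-n/2}\varphi\big(R^{-1/2}(x-Ry)\big)\,d\sigma(y).
\end{equation}
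By Poisson summation, the restriction of $\phi_\la$ to $\Z^n$ has Fourier transform
\[
\widehat{\phi_\la}(\xi)=\widetilde\varphi(R^{1/2}\xi)\,\ds(R\xi),\qquad\xi\in[-\tfrac12,\tfrac12]^n.
\]
Let $\omega_\la$ be the convolution kernel of $A_\la$. The next lemma is Magyar's approximation formula, with its terms grouped by frequency.

\begin{lemma}\label{lem:approx}
For all sufficiently large $\la\in\Gamma$ we have $\chi_\p(\la)\gtrsim1$, uniformly in $\p$ and $\la$, and
\[
\widehat{\omega_\la}(\xi)=\sum_{\ord\theta\le R^{1/10}}\widehat{\mu_\la}(\theta)\,\widehat{\phi_\la}(\xi-\theta)+O(\la^{-\delta})
\]
uniformly in $\xi\in\T^n$.
\end{lemma}

\begin{proof}
First, for some fixed $\delta>0$ and every $\eps>0$,
\begin{equation}\label{eq:tail}
\sum_{q\geq1}q^\delta\max_\theta|K_\la(q,\theta)|\lesssim\la^\eps.
\end{equation}
For a regular form this follows from Lemma~\ref{lem:weyl} on taking an Euler product, since $|K_\la(q,\theta)|\le q\gamma(q)$ and $B\geq5$. For four squares we use the Kloosterman bound \cite[(1.13)]{Mag07}:
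\[
|K_\la(q,\theta)|\lesssim q^{-3/2+\eps}\,2^{i/2}\gcd(q_1,\la)^{1/2},\qquad q=2^iq_1,\ q_1\text{ odd}.
\]
With $\delta=\frac14$ it bounds the sum in \eqref{eq:tail} by a constant times the number of divisors of $\la$.

The approximation formula states that, uniformly in $\xi$,
\begin{equation}\label{eq:magyar}
\frac{r(\la)}{R^{n-k}}\,\widehat{\omega_\la}(\xi)
=c_\sigma\sum_{q\geq1}\sum_{\bfa\in\Z^n}K_\la(q,\tfrac{\bfa}q)\,
\zeta\big(t_q(\xi-\tfrac\bfa q)\big)\,\ds\big(R(\xi-\tfrac\bfa q)\big)+O(\la^{-\delta}).
\end{equation}
Here $c_\sigma>0$ is a constant, and $\zeta$ is a bump function supported in $[-\frac14,\frac14]^n$ and equal to one on $[-\frac1{10},\frac1{10}]^n$. With $t_q=q$ this is proved in \cite{Mag02} for positive definite forms and in \cite{Mag07} for four squares; see also \cite[Theorem~1.1]{AM}. For $\psi$-regular forms it is \cite[Lemma~2]{CH}, with $t_q=10^j$ for $2^{j-1}\le q<2^j$. We have written it in Magyar's normalization, in which the exponential sum is divided by $R^{n-k}$. By \eqref{eq:tail} it makes no difference whether the sum stops at $q\le R$. All we use about $t_q$ is that $q\le t_q\le10q^4$.

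Put $X=R^{1/10}$. For given $q$ and $\xi$ at most one $\bfa$ contributes, so \eqref{eq:tail} lets us discard the terms with $q>X$. For $q\le X$ we have
\[
\big|\zeta(t_q\eta)-\widetilde\varphi(R^{1/2}\eta)\big|\,|\ds(R\eta)|\lesssim\la^{-\delta}.
\]
Indeed, both cutoffs are $1+O(R^{-1/4})$ when $|\eta|\le R^{-3/4}$, and otherwise \eqref{eq:decay} applies. Both cutoffs vanish for $|\eta|_\infty>\frac1{4q}$, so by \eqref{eq:tail} we may exchange one for the other. The right side of \eqref{eq:magyar} becomes
\[
c_\sigma\sum_{\ord\theta\le X}\Big(\sum_{q\le X}K_\la(q,\theta)\Big)\widehat{\phi_\la}(\xi-\theta)+O(\la^{-\delta}).
\]
These $\theta$ are $X^{-2}$-separated, so at most one of them contributes. By \eqref{eq:tail} and \eqref{eq:mult} we may therefore replace the inner sum by
\[
\sum_{q\geq1}K_\la(q,\theta)=\prod_\p\widehat{\nu_{\la,\p}}(\theta_\p).
\]

At $\xi=0$ this gives $R^{k-n}r(\la)=c_\sigma\prod_\p\chi_\p(\la)+O(\la^{-\delta})$. Hence $\prod_\p\chi_\p(\la)\gtrsim1$ for large $\la\in\Gamma$. If $B\geq5$, every subproduct is $O(1)$ by \eqref{eq:chi}, so each factor is $\gtrsim1$. For four squares and $4\nmid\la$, the classical evaluation of the local densities gives $\chi_\p(\la)\geq1-\p^{-2}$. Dividing by $c_\sigma\prod_\p\chi_\p(\la)$ finishes the proof.
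\end{proof}

Each $A_\la$ is a contraction on every $\ell^p$. We may therefore delete finitely many elements of $\Gamma$ and assume that Lemma~\ref{lem:approx} holds on all of $\Gamma$.

For $W\in\N$ define
\[
v_{\la,W}(x)=\sum_{\theta\in\Theta_W}\widehat{\mu_\la}(\theta)e(-x\cdot\theta),
\qquad
M_{\la,W}f=f*(\phi_\la v_{\la,W}).
\]
The function $v_{\la,W}$ is the density of the image of $\mu_\la$ in $Z_W^n$, so it is nonnegative. The multiplier of $M_{\la,W}$ is
\begin{equation}\label{eq:M}
\sum_{\theta\in\Theta_W}\widehat{\mu_\la}(\theta)\,\widehat{\phi_\la}(\xi-\theta).
\end{equation}
If $W\le R^{1/2}$ this equals one at $\xi=0$, and then $M_{\la,W}$ is convolution with a probability measure.

Our main estimate concerns the weights alone. The supremum in it is not restricted to a lacunary sequence.

\begin{thm}\label{thm:finite}
If $p>\frac{B-1}{B-2}$, then uniformly in $W\in\N$,
\[
\Big\|\sup_{\la\in\Gamma}|v_{\la,W}*g|\Big\|_{L^p(Z_W^n)}\lesssim\|g\|_{L^p(Z_W^n)}.
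\]
\end{thm}

The next proposition carries this over to $\Z^n$.

\begin{prop}\label{prop:transfer}
Let $1<p<\infty$ and $W\in\N$, and let $\LL'$ be a set of $\la\in\LL$ with $R^{1/2}\geq W$. Let $v_\la$, for $\la\in\LL'$, be nonnegative functions on $Z_W^n$ such that $g\mapsto\sup_{\la}|v_\la*g|$ has norm at most $D$ on $L^p(Z_W^n)$. Then
\[
\Big\|\sup_{\la\in\LL'}|f*(\phi_\la v_\la)|\Big\|_{\ell^p}\lesssim D\|f\|_{\ell^p},
\]
with a constant independent of $W$, $\LL'$ and the $v_\la$.
\end{prop}

For $N\geq2$, let $W_N$ be the product over $\p\le N$ of the largest power of $\p$ not exceeding $N^{B/c}$, with $c$ as in Lemma~\ref{lem:weyl}. Chebyshev's estimate gives $\log W_N\lesssim N$. So we can fix $C_1>0$ such that $W_N\le R^{1/10}$ for every $\la$ in
\[
\LL_N=\{\la\in\LL:\la\geq e^{C_1N}\}.
\]

\begin{prop}\label{prop:l2}
For every $\eps>0$ and $N\geq2$,
\[
\Big\|\sup_{\la\in\LL_N}|(A_\la-M_{\la,W_N})f|\Big\|_{\ell^2}\lesssim N^{(3-B)/2+\eps}\|f\|_{\ell^2}.
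\]
\end{prop}

Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, and the two propositions in Section~\ref{sec:discrete}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By interpolation with $\ell^\infty$ we may assume that $p<2$. Choose $p_0$ with $\frac{B-1}{B-2}<p_0<p$. The finite set $\LL\setminus\LL_2$ can be ignored. With $N$ running through $2,4,8,\dots$, telescoping gives
\begin{align*}
\sup_{\la\in\LL_2}|A_\la f|\le\sup_{\la\in\LL_2}|M_{\la,W_2}f|
&+\sum_N\sup_{\la\in\LL_{2N}}|(M_{\la,W_{2N}}-M_{\la,W_N})f|\\
&+\sum_N\sup_{\la\in\LL_N\setminus\LL_{2N}}|(A_\la-M_{\la,W_N})f|.
\end{align*}
The first term is bounded on $\ell^p$ by Theorem~\ref{thm:finite} and Proposition~\ref{prop:transfer}.

By the same two results, the terms of the first sum have norm $O(1)$ on $\ell^{p_0}$. By Proposition~\ref{prop:l2} they have norm $O(N^{(3-B)/2+\eps})$ on $\ell^2$. Since $B\geq4$, interpolation bounds their norms on $\ell^p$ by a negative power of $N$, which is summable.

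In the second sum, lacunarity gives $\#(\LL_N\setminus\LL_{2N})\lesssim N$. Both $A_\la$ and $M_{\la,W_N}$ are contractions on $\ell^1$, so the term with index $N$ has norm $O(N)$ there. Interpolating with Proposition~\ref{prop:l2}, its norm on $\ell^p$ is
\[
\lesssim N^{1-2/p'}N^{(3-B)/p'+\eps}=N^{1-(B-1)/p'+\eps}.
\]
Because $p'<B-1$, this is summable when $\eps$ is small.
\end{proof}

\section{Exponential sums and multilinear congruences}\label{sec:sums}

For $a\in U_q$, let $T_{a/q}$ be convolution with $e(aQ(\cdot)/q)$ on $Z_q^n$. Then $\gamma(q)=\max_a\|T_{a/q}\|_{L^2\to L^2}$, and Birch's estimate is $\gamma(q)\lesssim q^{-B/s_k+\eps}$. We show that the same bound holds from $L^2$ to $L^{s_k}$. This is what removes the degree from the final exponent. No lower bound on $B$ is needed for it.

\begin{prop}\label{prop:T}
Let $0<\beta<B$. Uniformly over prime powers $q$ and $a\in U_q$,
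\[
\|T_{a/q}\|_{L^2\to L^{s_k}}\lesssim q^{-\beta/s_k},
\qquad\text{and}\qquad
\|T_{a/q}\|_{L^p\to L^p}\lesssim q^{-\beta/p'}\quad\text{if }s_k\le p'<\infty.
\]
\end{prop}

Put $m=k-1$ and $\Delta_hP(x)=P(x+h)-P(x)$. Define the $m$-linear map $G:(\Z^n)^m\to\Z^n$ by
\[
\Delta_h\Delta_{y_1}\cdots\Delta_{y_m}Q=h\cdot G(\bfy),\qquad\bfy=(y_1,\dots,y_m).
\]
Then $G(y,\dots,y)=m!\,\nabla Q(y)$. Every component of the cone $\{G=0\}\subset\C^{nm}$ meets the diagonal, which is cut out by $n(m-1)$ equations, in a nonempty set of dimension at most $n-B$. So the cone has codimension at least $B$, as observed in \cite{Bi}. By the Lang--Weil upper bound there is a constant $C_0$ such that, for every prime,
\begin{equation}\label{eq:modp}
\Pr\big(G(\bfy)\equiv0\bmod\p\big)\le C_0\p^{-B}.
\end{equation}
Here and below the variables are independent and uniformly distributed. To get the same exponent modulo prime powers we add $m$ copies of $G$. Set
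\[
H=G(\bfy^0)+\dots+G(\bfy^{m-1}),\qquad\rho(q)=\Pr(H\equiv0\bmod q).
\]
That adding independent copies of a polynomial map improves such counts is a theme of Glazer and Hendel \cite{GH}. We need a number of copies that is independent of $n$.

\begin{lemma}\label{lem:count}
For every prime $\p$ and every $j\geq0$ we have $\rho(\p^j)\le(C_0\p^{-B})^j$.
\end{lemma}

\begin{proof}
For $\theta\in\Theta$ let $b(\theta)=\E_\bfy\,e(\theta\cdot G(\bfy))$, the mean being taken over a period. For $z_i\in\Z^n$ and $c_i\in\Z$ we have
\begin{equation}\label{eq:shift}
\big|\E_\bfy\,e\big(\theta\cdot G(z_1+c_1y_1,\dots,z_m+c_my_m)\big)\big|\le b(c_1\cdots c_m\theta).
\end{equation}
This is a known positivity property of multilinear phases; compare \cite{Lo}. To prove it, fix $y_2,\dots,y_m$. As a function of $y_1$ the summand is a unimodular constant times a character, and the mean of a character is $0$ or $1$. Replacing $z_1$ by $0$ removes the constant. This makes the full mean nonnegative and cannot decrease its modulus. Now repeat with $z_2,\dots,z_m$.

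In particular $b\geq0$. Taking $(c_1,\dots,c_m)=(\p,1,\dots,1)$ and averaging over the $z_i$ gives $b(\theta)\le b(\p\theta)$. By orthogonality it follows that
\[
\rho(\p^j)=\E_{\theta\in\Theta_{\p^j}}b(\theta)^m
\le\E_{\theta\in\Theta_{\p^j}}\prod_{i=0}^{m-1}b(\p^i\theta)
=\Pr\Big(\sum_{i=0}^{m-1}\p^iG(\bfy^i)\equiv0\bmod\p^j\Big).
\]
Call the last probability $P_j$, so that $P_0=1$.

Let $j\geq1$ and condition on $\bfy^0\equiv\bfz\bmod\p$. The conditional probability is zero unless $G(\bfz)\equiv0\bmod\p$. In every case, orthogonality and \eqref{eq:shift} with all $c_i=\p$ bound it by
\[
\E_{\theta\in\Theta_{\p^j}}\,b(\p^m\theta)\prod_{i=1}^{m-1}b(\p^i\theta).
\]
This equals $P_{j-1}$, because $\p\theta$ is uniformly distributed in $\Theta_{\p^{j-1}}$. Hence $P_j\le C_0\p^{-B}P_{j-1}$ by \eqref{eq:modp}, and the lemma follows.
\end{proof}

For small primes the factor $C_0^j$ is too costly. We deduce their case from that of the large primes by Igusa's method of resolution of singularities; see \cite{VZ} for the version with several polynomials.

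\begin{lemma}\label{lem:allprimes}
If $0<\beta<B$, then $\rho(q)\lesssim q^{-\beta}$ uniformly over prime powers $q$.
\end{lemma}

\begin{proof}
Let $t=nm^2$ be the number of variables of $H$. Let $|H|_\p$ be the largest $\p$-adic absolute value of a component of $H$, and let $I_\p=\int_{\Z_\p^t}|H|_\p^{-\beta}$. For all large $\p$, Lemma~\ref{lem:count} gives
\[
I_\p\le\sum_{j\geq0}\p^{j\beta}\rho(\p^j)\le2.
\]
Since $\rho(\p^j)\le\p^{-j\beta}I_\p$, it remains to show that $I_\p$ is finite for every $\p$.

By Hironaka's theorem there are a smooth variety $Y$ and a proper birational morphism $\pi:Y\to\mathbb A^t$, both defined over $\Q$, with the following property. The ideal generated by the components of $H$ pulls back to the ideal of a divisor $\sum a_iE_i$, and the Jacobian of $\pi$ has divisor $\sum(b_i-1)E_i$, where the $E_i$ are smooth and have normal crossings. Near a point of $Y(\Q_\p)$, in suitable analytic coordinates $u$, the integrand of $I_\p$ therefore becomes a positive constant times
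\[
\prod_i|u_i|_\p^{\,b_i-1-\beta a_i}\,du,
\]
the product being over the $E_i$ through that point. The set $\pi^{-1}(\Z_\p^t)\subset Y(\Q_\p)$ is compact and open. So $I_\p<\infty$ if and only if $\beta a_i<b_i$ for every $i$ such that $E_i(\Q_\p)$ meets this set.

Fix $i$, and choose a point of $E_i$ over some number field. Infinitely many primes $\p$ split completely in this field, which then embeds in $\Q_\p$. For all but finitely many of them, the image of the point under $\pi$ lies in $\Z_\p^t$ and $I_\p\le2$. Thus $\beta a_i<b_i$. As this holds for every $i$, the integral $I_\p$ is finite for every prime.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
We use a $TT^*$ argument of Tomas--Stein type. The operator $T_{a/q}T_{a/q}^*$ is convolution with
\[
L(h)=\E_x\,e(a\Delta_hQ(x)/q).
\]
Weyl differencing $m-1$ times gives
\[
|L(h)|^{2^{m-1}}\le\E_{y_1,\dots,y_{m-1}}\big|\E_x\,e\big(ah\cdot G(y_1,\dots,y_{m-1},x)/q\big)\big|=b(ah/q),
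\]
where the equality holds because the inner mean is $0$ or $1$. Raise this to the power $m$ and average over $h$. As $m2^{m-1}=s_k/2$, we get $\E|L|^{s_k/2}\le\rho(q)$. By Young's inequality,
\[
\|T_{a/q}\|_{L^2\to L^{s_k}}^2=\|T_{a/q}T_{a/q}^*\|_{L^{s_k'}\to L^{s_k}}\le\|L\|_{L^{s_k/2}}\le\rho(q)^{2/s_k}.
\]
Lemma~\ref{lem:allprimes} now gives the first estimate. Since $s_k\geq2$, the same bound holds from $L^{s_k}$ to itself. Interpolation with $\|T_{a/q}\|_{L^\infty\to L^\infty}\le1$ gives the bound $q^{-\beta/p'}$ on $L^{p'}$. Finally, a convolution operator on an abelian group has the same norm on $L^p$ and $L^{p'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weyl}]
For four squares, the evaluation of Gauss sums gives $\gamma(q)\le4q^{-2}$, and we take $c=1$. Now let $Q$ be regular. We claim that
\begin{equation}\label{eq:deligne}
\gamma(\p)\lesssim\p^{-B/2},\qquad\gamma(\p^j)\lesssim\p^{-B}\quad(j\geq2).
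\end{equation}
Since $\gamma\le1$, we may ignore finitely many primes.

A general rational subspace of dimension $B$ meets the singular locus only at the origin, and by Bertini's theorem the restriction of $Q$ to it is nonsingular. After a linear change of variables, invertible over $\Z_\p$ for large $\p$, we can thus write $x=(x',x'')$ with $Q(x',0)$ a nonsingular form in $B$ variables. For large $\p$ it stays nonsingular modulo $\p$, and $\p\nmid k$.

Fix $x''$. As a polynomial in $x'$, the phase $aQ(x)+\bfa\cdot x$ has a nonsingular leading form. Deligne's theorem \cite[Th\'eor\`eme~8.4]{De} bounds its exponential sum over $x'\in Z_\p^B$ by $(k-1)^B\p^{B/2}$. This gives the first estimate. For $j\geq2$, replacing $x$ by $x+\p^{j-1}z$ and averaging over $z$ shows that
\[
|F_{\p^j}(a,\bfa/\p^j)|\le\Pr\big(a\nabla Q(x)+\bfa\equiv0\bmod\p\big).
\]
For fixed $x''$, the first $B$ of these equations have no solution at infinity, so by B\'ezout's theorem they have at most $(k-1)^B$ solutions $x'$. This proves \eqref{eq:deligne}.

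Since $B>2s_k$, Proposition~\ref{prop:T} gives $\gamma(\p^j)\lesssim\p^{-(2+2c)j}$ for some $c\in(0,1]$. For $j\geq2$, the geometric mean of this bound and \eqref{eq:deligne} yields $\p^j\gamma(\p^j)\lesssim\p^{-B/2-cj}$, which is more than required. The case $j=1$ is contained in \eqref{eq:deligne}.
\end{proof}

\begin{rem}\label{rem:alpha}
Here is why $2\alpha_Q\le B$; this is used only for the comparison with Theorem~B. The substitution above gives $F_{\p^2}(1,0)=\p^{-n}\sum_xe(Q(x)/\p^2)$, where $x$ runs over arbitrary lifts of the zeros of $\nabla Q$ modulo $\p$. Stratify the singular locus into smooth varieties. For large $\p$, Hensel's lemma lets us choose lifts with $\nabla Q(x)=0$ in $\Z_\p^n$, and then $Q(x)=0$ by Euler's identity. So every term equals one. The Lang--Weil estimate now gives $\gamma(\p^2)\gtrsim\p^{-B}$ for infinitely many $\p$.
\end{rem}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

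We have $s_k<B-1$ in all our cases. By interpolation with $L^\infty$ we may assume that $s_k\le p'<B-1$. Write $s=p'\geq2$ and fix $\beta$ with $s+1<\beta<B$.

Let $D(W)$ be the norm of the maximal operator in the theorem. If $W=\prod\p^{J_\p}$, then $v_{\la,W}=\prod v_{\la,\p^{J_\p}}$, and all the factors are nonnegative. So the maximal operator modulo $W$ is dominated by the composition of the maximal operators modulo $\p^{J_\p}$, each acting in its own variable. Hence $D(W)\le\prod D(\p^{J_\p})$. It suffices to prove that, uniformly in $\p$ and $J$,
\begin{equation}\label{eq:local}
D(\p^J)^s\le1+O\big(\p^{2-B}+\p^{s-\beta}\big),
\end{equation}
since both exponents are less than $-1$.

Choose any function $x\mapsto\la(x)\in\Gamma$ on $Z_{\p^J}^n$, and define linear operators
\[
Ug(x)=(v_{\la(x),\p^J}*g)(x),\qquad Vg=Ug-\E g.
\]
Then $D(\p^J)$ is the supremum of $\|U\|_{L^p\to L^p}$ over all such choices. Since $U1=1$, we have $V1=0$ and $Vg=U(g-\E g)$.

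Regard $g$ as a function on $\Z_\p^n$, and $T_{a/\p^j}$ as a convolution operator on $\Z_\p^n$. This does not change the norms of $T_{a/\p^j}$, because it factors through averaging over residue classes modulo $\p^j$. The term $j=0$ of \eqref{eq:nu} annihilates $g-\E g$. As $\chi_\p(\la)\gtrsim1$, we obtain
\[
|Vg|\lesssim\sum_{j\geq1}\sum_{a\in U_{\p^j}}|T_{a/\p^j}(g-\E g)|.
\]
Lemma~\ref{lem:weyl} and Proposition~\ref{prop:T} therefore give
\begin{equation}\label{eq:V}
\|V\|_{L^2\to L^2}\lesssim\p^{1-B/2},\qquad
\|V\|_{L^p\to L^p}\lesssim\sum_{j\geq1}\p^{j(1-\beta/s)}\lesssim\p^{1-\beta/s}.
\end{equation}

The triangle inequality would give $D(\p^J)\le1+O(\p^{1-\beta/s})$, which is enough only for $s<B/2$. We do better by cancelling the first-order term, as in Rosenthal's inequality and its hypercontractive versions \cite{KLLM}. For real $u,t$ with $|u|\le1$, Taylor's theorem gives
\[
|u+t|^s\le|u|^s+s|u|^{s-2}ut+C_s(t^2+|t|^s).
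\]
Let $h$ be real with $\|h\|_{L^s}\le1$. Then $|\E h|\le\|h\|_{L^2}\le1$ and $U^*h=\E h+V^*h$. Moreover $\E V^*h=0$, because $V1=0$. Apply the last inequality with $u=\E h$ and $t=V^*h(x)$, and average over $x$. The linear term drops out, leaving
\[
\|U^*h\|_{L^s}^s\le1+C_s\big(\|V\|_{L^2\to L^2}^2+\|V\|_{L^p\to L^p}^s\big).
\]
Real $h$ suffice to compute the norm of the positive operator $U^*$. So \eqref{eq:V} implies \eqref{eq:local}, and Theorem~\ref{thm:finite} is proved. \qed

\section{The estimates on the integer lattice}\label{sec:discrete}

We need one Euclidean result. If a compactly supported probability measure $d\sigma$ satisfies \eqref{eq:decay} and $\LL$ is lacunary, then
\[
\mathcal Sg(z)=\sup_{\la\in\LL}\int|g(z-Ry)|\,d\sigma(y)
\]
is bounded on $L^p(\R^n)$ for all $p>1$ \cite[Theorem~A]{DR}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\R^n$. Proposition~\ref{prop:transfer} plays the role of the sampling principle of \cite{MSW}. Because our kernels are positive, it has a direct proof.

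\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
We may assume that $f\geq0$. Define $\phi_\la^\sharp$ by \eqref{eq:phi} with $(1+|x|)^{-n-1}$ in place of $\varphi(x)$. Since $W\le R^{1/2}$,
\begin{equation}\label{eq:slow}
\phi_\la(x)\lesssim\phi_\la^\sharp(x')\qquad\text{whenever }|x-x'|_\infty\le2W.
\end{equation}
Identify $Z_W^n$ with $\{0,\dots,W-1\}^n$. For $b\in Z_W^n$ and $u\in\Z^n$ put
\[
g_b(u)=\sup_{\la\in\LL'}\E_{t\in Z_W^n}\,v_\la(b-t)f(Wu+t).
\]
Applying the hypothesis for each $u$ gives $\sum_{b,u}g_b(u)^p\le D^p\|f\|_{\ell^p}^p$. Let $G_b$ be the function on $\R^n$ equal to $g_b(u)$ on the cube $Wu+[0,W)^n$. For every $z$ in this cube, \eqref{eq:slow} gives
\begin{align*}
f*(\phi_\la v_\la)(Wu+b)
&=\sum_{u'\in\Z^n}\sum_{t\in Z_W^n}\phi_\la\big(W(u-u')+b-t\big)\,v_\la(b-t)f(Wu'+t)\\
&\lesssim(\phi_\la^\sharp*G_b)(z)\lesssim\mathcal S\mathcal MG_b(z).
\end{align*}
Take the supremum over $\la$, raise to the power $p$, average over $z$ in the cube and sum over $u$. The result is
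\[
\sum_u\sup_{\la\in\LL'}|f*(\phi_\la v_\la)(Wu+b)|^p\lesssim W^{-n}\|\mathcal S\mathcal MG_b\|_{L^p(\R^n)}^p\lesssim\sum_ug_b(u)^p.
\]
Summing over $b$ proves the proposition.
\end{proof}

For the $\ell^2$ estimate we sort the frequencies by their exact order $d$. Different values of $d$ then give almost orthogonal pieces, and this saves a factor $N^{1/2}$ over the triangle inequality.

\begin{proof}[Proof of Proposition~\ref{prop:l2}]
Let $P_{\la,d}$ be the operator with multiplier
\[
\sum_{\ord\theta=d}\widehat{\mu_\la}(\theta)\,\widehat{\phi_\la}(\xi-\theta),
\]
and let $P_{*,d}f$ be the supremum of $|P_{\la,d}f|$ over $\la\in\LL$ with $R^{1/10}\geq d$. By Lemma~\ref{lem:approx} and \eqref{eq:M}, the norm to be estimated is at most
\[
\sum_{d\nmid W_N}\|P_{*,d}f\|_{\ell^2}+O\Big(\sum_{\la\in\LL_N}\la^{-\delta}\Big)\|f\|_{\ell^2}.
\]
By lacunarity the second term is exponentially small in $N$.

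For $\theta$ of order $d$, let $C_\theta\subset\T^n$ be the cube $|\xi-\theta|_\infty\le d^{-2}/100$. It contains the support of $\widehat{\phi_\la}(\cdot-\theta)$ when $R^{1/10}\geq d$. Define $f_d$ by $\widehat{f_d}=\widehat f\sum_{\ord\theta=d}\1_{C_\theta}$. Distinct points with orders in $[2^i,2^{i+1})$ are at distance at least $4^{-i-1}$, so their cubes are disjoint. Consequently
\begin{equation}\label{eq:orth}
\sum_{d\geq1}d^{-\eps}\|f_d\|_{\ell^2}^2\lesssim\|f\|_{\ell^2}^2.
\end{equation}

Fix $d$, and let $q$ run over the multiples of $d$ having the same prime factors as $d$. If $\ord\theta=d$, then \eqref{eq:mult} gives
\[
\widehat{\mu_\la}(\theta)=\prod_{\p\mid d}\chi_\p(\la)^{-1}\sum_q\sum_{a\in U_q}e(-a\la/q)F_q(a,\theta).
\]
Define $f_{d,q,a}$ by $\widehat{f_{d,q,a}}=\widehat f\sum_{\ord\theta=d}F_q(a,\theta)\1_{C_\theta}$. This function does not depend on $\la$, and $\|f_{d,q,a}\|_{\ell^2}\le\gamma(q)\|f_d\|_{\ell^2}$. Let $v=d^n\1_{d\Z^n}$, so that $\phi_\la v$ has Fourier transform $\sum_{\theta\in\Theta_d}\widehat{\phi_\la}(\xi-\theta)$. The points of $\Theta_d$ are $1/d$-separated. Hence, for $R^{1/10}\geq d$,
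\[
P_{\la,d}f=\prod_{\p\mid d}\chi_\p(\la)^{-1}\sum_q\sum_{a\in U_q}e(-a\la/q)\,f_{d,q,a}*(\phi_\la v).
\]
Convolution with $v$ is the identity on $Z_d^n$, so Proposition~\ref{prop:transfer} applies with $W=d$ and $D=1$. It follows that $\|P_{*,d}f\|_{\ell^2}\lesssim w(d)\|f_d\|_{\ell^2}$, where $w$ is the multiplicative function with
\[
w(\p^i)=\sup_{\la\in\Gamma}\chi_\p(\la)^{-1}\sum_{j\geq i}\p^j\gamma(\p^j)\lesssim\p^{1-B/2-c(i-1)}\qquad(i\geq1).
\]
Put $u(d)=d^\eps w(d)^2$. By \eqref{eq:orth} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sum_{d\nmid W_N}\|P_{*,d}f\|_{\ell^2}\lesssim\Big(\sum_{d\nmid W_N}u(d)\Big)^{1/2}\|f\|_{\ell^2}.
\end{equation}

We may assume that $\eps\le c/2$. As $B\geq4$, we then have
\[
u(\p^i)\lesssim\p^{2-B+\eps-c(i-1)}\le\p^{-ci},
\]
and the first of these bounds shows that the Euler product for $\sum_du(d)$ converges. If $d\nmid W_N$, then some prime power $\p^i$ exactly dividing $d$ satisfies $\p>N$ or $\p^i>N^{B/c}$. By multiplicativity,
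\[
\sum_{d\nmid W_N}u(d)\lesssim\sum_{\p>N}\sum_{i\geq1}u(\p^i)+\sum_{\p\le N}\ \sum_{i:\,\p^i>N^{B/c}}\p^{-ci}
\lesssim N^{3-B+\eps}+N^{1-B}.
\]
Inserting this in \eqref{eq:CS} proves the proposition, and with it Theorem~\ref{thm:upper}.
\end{proof}

\section{Counterexamples from many primes}\label{sec:lower}

As in Zienkiewicz's construction \cite[Section~7]{CH}, we test the operator on periodic functions and let $\LL$ visit every residue class of the period. The difference is that our period has many prime factors, each of which contributes a small gain.

Put $p_*=\frac{n-1}{n-2}$. For a finite set $\mathcal P$ of primes define
\[
W=\prod_{\p\in\mathcal P}\p,\qquad
\Lambda=\prod_{\p\in\mathcal P}\Big(1+\frac1\p\Big),\qquad
g(x)=\prod_{\p\in\mathcal P}\big(1+\p^{n-2}\1_{\p\Z^n}(x)\big).
\]
Let $\Omega$ be the set of $x\in\Z^n$ such that $\nabla Q(x)\not\equiv0\bmod\p$ for every $\p\in\mathcal P$. Both $g$ and $\Omega$ have period $W$.

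\begin{lemma}\label{lem:block}
There is $\p_0$ such that the following hold whenever all primes in $\mathcal P$ exceed $\p_0$. The implied constants do not depend on $\mathcal P$.
\begin{enumerate}
\item[(i)] $\E g^{p_*}\lesssim\Lambda$, and $\Omega$ has density at least $\frac12$.
\item[(ii)] If $\la\in\Gamma$ is large enough in terms of $\mathcal P$, then $A_\la g(x)\gtrsim\Lambda$ for all $x\in\Omega$ with $Q(x)\equiv\la\bmod W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(n-2)p_*=n-1$, the Chinese remainder theorem gives
\[
\E g^{p_*}=\prod_{\p\in\mathcal P}\Big(1-\p^{-n}+\p^{-n}(1+\p^{n-2})^{p_*}\Big)=\prod_{\p\in\mathcal P}\big(1+\p^{-1}+O(\p^{-2})\big)\lesssim\Lambda.
\]
The zeros of $\nabla Q$ modulo $\p$ have density $O(\p^{-B})$, which is summable over the primes. This proves (i).

Let $x$ and $\la$ be as in (ii), and let $\p\in\mathcal P$. By Hensel's lemma, $x\bmod\p$ has exactly $\p^{(n-1)(J-1)}$ lifts to solutions of $Q\equiv\la\bmod\p^J$. Hence $\nu_{\la,\p}(x+\p\Z_\p^n)=\p^{1-n}$. By \eqref{eq:chi} we have $\chi_\p(\la)=1+O(\p^{-1})$, and so
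\[
(v_{\la,W}*g)(x)=\prod_{\p\in\mathcal P}\Big(1+\frac{\p^{n-2}\,\p^{1-n}}{\chi_\p(\la)}\Big)
=\prod_{\p\in\mathcal P}\big(1+\p^{-1}+O(\p^{-2})\big)\gtrsim\Lambda.
\]
Once $R^{1/10}\geq W$, Lemma~\ref{lem:approx} gives $\widehat{\omega_\la}(\theta)=\widehat{\mu_\la}(\theta)+O(\la^{-\delta})$ for $\theta\in\Theta_W$. Since $g$ has period $W$, it follows that $A_\la g=v_{\la,W}*g+O_{\mathcal P}(\la^{-\delta})$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The set $\Gamma$ contains all large integers in some class $b_0\bmod q_0$. The sum of the reciprocals of the primes diverges. So for each $i\geq1$ there is a finite set $\mathcal P_i$ of primes, all larger than $\max(i,q_0,\p_0)$, with $\Lambda_i\geq i$. Here $W_i,\Lambda_i,g_i,\Omega_i$ are the objects attached to $\mathcal P_i$.

We build $\LL=(\la_l)$ in consecutive blocks. The $i$th block has $W_i$ terms, one in each residue class modulo $W_i$. If $\la_l$ lies in this block we also require that
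\[
\la_l\equiv b_0\bmod q_0\,(i!)^l.
\]
The two moduli are coprime, so each term can be chosen as large as we like. We take it large enough to lie in $\Gamma$, to satisfy Lemma~\ref{lem:block}(ii) for $\mathcal P_i$, to exceed twice the previous term, and to meet any prescribed growth condition.

Fix a prime $\p$. Every $\la_l$ with $l\geq j$ that lies in a block $i\geq\p$ is congruent to $b_0$ modulo $\p^j$. So $\LL$ meets at most $j+O_\p(1)$ classes modulo $\p^j$.

Now fix $i$ and let $f=g_i\1_{[-T,T]^n}$, where $T$ is large in terms of the $i$th block. Then $\|f\|_{\ell^{p_*}}^{p_*}\lesssim\Lambda_iT^n$. For each $x\in\Omega_i\cap[-T/2,T/2]^n$, the block contains some $\la\equiv Q(x)\bmod W_i$, and
\[
A_{\LL,*}f(x)\geq A_\la f(x)=A_\la g_i(x)\gtrsim\Lambda_i.
\]
There are $\gtrsim T^n$ such points. A weak-type $(p_*,p_*)$ inequality would therefore give $\Lambda_i^{p_*}\lesssim\Lambda_i$ for all $i$, which is false because $\Lambda_i\to\infty$.

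Finally, suppose that $A_{\LL,*}$ were of weak type $(p,p)$ for some $1\le p<p_*$. Marcinkiewicz interpolation with the trivial $\ell^\infty$ bound would make it bounded on $\ell^{p_*}$, which we have just excluded.
\end{proof}

\end{document}
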